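\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Hz}{\mathrm{H}^{0}}
\newcommand{\Gc}{G^{\circ}}
\newcommand{\kb}{\bar{k}}
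\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\relint}{relint}

\title{\textsc{Polyhedral divisors and actions of virtual tori over arbitrary fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A virtual torus is an affine algebraic group that contains no additive group over the algebraic closure. It may be nonsmooth, disconnected and noncommutative. Over any field, we classify the affine equivariantly normal schemes under a virtual torus by proper polyhedral divisors twisted by a homogeneous space. Divisorial fans describe the nonaffine case, algebraic spaces included. For every other affine algebraic group, we show that discrete coefficients do not suffice.
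\end{abstract}

\noindent\textbf{Keywords:} affine varieties, torus actions, nonsmooth groups, equivariant normality.

\noindent\textbf{MSC codes (2020):} 14L15, 14L30.

\tableofcontents

\section{Introduction}

An affine normal toric variety under a split torus is determined by a cone. Altmann and Hausen \cite{AH06} found what replaces the cone when there is no dense orbit. Let $N$ be a lattice with dual $M$, and let $Y$ be a normal variety, projective over an affine one. A \emph{proper polyhedral divisor}, or \emph{pp-divisor}, is a sum $\D=\sum\Delta_P\otimes P$ over the prime divisors of $Y$. Its coefficients are polyhedra in $N_\Q$ with a common tail cone $\omega$, and its evaluations $\D(m)$ satisfy positivity conditions. Over an algebraically closed field of characteristic zero, the algebras
\[A[Y,\D]:=\bigoplus_{m\in\omega^\vee\cap M}\Hz\bigl(Y,\OO_Y(\lfloor\D(m)\rfloor)\bigr)\chi^m\]
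are exactly the coordinate rings of the affine normal varieties with a torus action.

Langlois \cite{Lan15} removed the hypothesis on the field in complexity one. Gillard \cite{Gil22} treated all fields of characteristic zero. The general case is due to Mart\'inez-N\'u\~nez.

\begin{theorem}[{\cite[Theorem 1.3]{MN25a}}]\label{thm:MN}
Let $L/k$ be a finite Galois extension. The geometrically integral affine normal $k$-varieties with an effective action of a torus split by $L$ are those obtained by descent from a minimal pp-divisor over $L$ with a semilinear action of $\Gal(L/k)$.
\end{theorem}

The purpose of this paper is to remove the hypothesis that the group is a torus, as far as this can be done. An action of a nonsmooth group $G$ need not lift to the normalization, and normality should then be replaced by Brion's notion of \emph{$G$-normality} \cite{Bri24a}: the stack $[X/G]$ is normal and integral. Every integral normal $G$-scheme is $G$-normal. The problem of describing $G$-normal varieties by polyhedral divisors is raised, for finite diagonalizable $G$, in \cite[Remark 4.3]{Bri24b} and \cite[Section 4.4.4]{MN25a}. Mart\'inez-N\'u\~nez and Terpereau \cite{MNT26} solved it for $\mu_d$ acting on curves over a perfect field.

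\subsection*{Main results}

We call an affine algebraic group $G$ over $k$ a \emph{virtual torus} if $T:=(G_{\kb})^0_{\mathrm{red}}$ is a torus. Examples are the groups of multiplicative type, the finite group schemes, the normalizers of maximal tori in reductive groups and, in positive characteristic, all linearly reductive groups. The torus $T$ need not be normal in $G_{\kb}$, nor defined over a separable extension of $k$ (Example \ref{ex:groups}). So Galois descent on the ground field is not enough.

Let $Y$ be an integral normal semi-projective scheme with function field $K$. Let $\Omega$ be an algebraic closure of $K$, let $E$ be a homogeneous space under $G_K$, and let $N$ be the cocharacter lattice of $T$. The group $G(\Omega)\rtimes\Aut(\Omega/K)$ acts on $E(\Omega)$. It also acts on the pp-divisors on finite covers of $Y$, with $T(\Omega)=N\otimes\Omega^*$ acting through principal polyhedral divisors. A \emph{pp-divisor on $(Y,E)$} is an equivariant map $z\mapsto\D^z$ from $E(\Omega)$ to these pp-divisors, subject to a condition on the tail (Definition \ref{def:twisted}). It is determined by its tail and one polyhedron for each prime divisor of $Y$. We attach to it an explicit $G$-submodule $A[Y,E,\D]$ of $\OO(E)$.

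\begin{theorem}\label{thm:main}
Let $k$ be a field and let $G$ be a virtual torus over $k$.
\begin{enumerate}[a)]
\item For every pp-divisor $\D$ on $(Y,E)$, the module $A[Y,E,\D]$ is a finitely generated $k$-algebra. Its spectrum $X(Y,E,\D)$ is $G$-normal, with generic orbit $E$ and ring of invariants $\OO(Y)$.
\item Every affine $G$-normal scheme is isomorphic to $X(Y,E,\D)$ for a minimal triple $(Y,E,\D)$, which is unique up to isomorphism.
\item As $G$ varies over all virtual tori, this construction is an equivalence of categories. On the side of schemes, the morphisms are the pairs of a homomorphism $\varphi:G_1\to G_2$ and a $\varphi$-equivariant morphism $f:X_1\to X_2$ such that $G_2\cdot f(X_1)$ is dense.
\end{enumerate}
\end{theorem}

Neither effectiveness nor geometric integrality is assumed. When $G$ is a torus we recover Theorem \ref{thm:MN}. For diagonalizable groups all the data live on $Y$ itself, and we obtain the following answer to the affine case of the problem above, in any dimension and over any field.

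\begin{theorem}\label{thm:diag}
Let $G=\Spec k[M]\times\mu_{d_1}\times\dots\times\mu_{d_r}$. The affine $G$-normal schemes with effective action are the spectra of the algebras
\[\bigoplus_{\substack{m\in\omega^\vee\cap M\\ 0\le j_i<d_i}}\Hz\Bigl(Y,\OO_Y\Bigl(\Bigl\lfloor\D(m)+\sum_i\frac{j_i}{d_i}\divr(\alpha_i)\Bigr\rfloor\Bigr)\Bigr)\chi^my_1^{j_1}\cdots y_r^{j_r},\qquad y_i^{d_i}=\alpha_i.\]
Here $\D$ is a minimal pp-divisor on $Y$ with pointed tail $\omega$, and $\alpha_i\in K^*$ with $K=k(Y)$. Moreover:
\begin{enumerate}[a)]
\item The data $(Y,\D,\alpha)$ and $(Y',\D',\alpha')$ give $G$-isomorphic schemes if and only if there are an isomorphism $\psi:Y\to Y'$ and $\ff\in N\otimes K^*$ with $\psi^*\D'=\D+\divr(\ff)$ and $\psi^*\alpha_i'\in\alpha_iK^{*d_i}$ for all $i$.
\item The scheme is geometrically integral if and only if three conditions hold: $Y$ is geometrically integral; for each prime $\ell\ne\operatorname{char}k$, the $\alpha_i$ with $\ell\mid d_i$ are independent in $(\kb K)^*/(\kb K)^{*\ell}$; and, if $\operatorname{char}k=p>0$, the differentials $d_{K/k}\alpha_i$ with $p\mid d_i$ are linearly independent over $K$.
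\end{enumerate}
\end{theorem}

\paragraph{The nonaffine case.} Normal varieties with a torus action are described by divisorial fans, see \cite{AHS08} and, over any field, \cite{MN25b}. The latter work needs a quasi-projectivity condition to ensure descent. With fans on finite covers of the base we need no such condition, and we reach all separated $G$-normal algebraic spaces.

\begin{theorem}\label{thm:fans}
Let $G$ be a virtual torus over $k$. Every divisorial fan $\Sf$ on a homogeneous space $E$ (Definition \ref{def:fan}) defines a separated $G$-normal algebraic space $X(E,\Sf)$ of finite type over $k$. Every such space arises in this way.
\end{theorem}

\paragraph{The class of groups is optimal.} For virtual tori, the way in which the orbits degenerate along a prime divisor is recorded by a rational polyhedron. For any other group, no countable set of coefficients can record it.

\begin{theorem}\label{thm:sharp}
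Let $k$ be uncountable and algebraically closed, and let $G$ be an affine algebraic group. Consider the affine $G$-normal schemes $X$ such that $\OO(X)^G$ is a polynomial ring $k[t]$ and $X\to\A^1$ is a trivial $G$-torsor over $\A^1\setminus\{0\}$. They form countably many $G$-isomorphism classes if and only if $G$ is a virtual torus.
\end{theorem}

\paragraph{Earlier ideas used here.} We study $G$-normality by induction to a smooth connected group, following Brion \cite{Bri24a,Bri24b}. For finite $G$ the polyhedra disappear, and the results amount to statements on his equivariant normalization; see also \cite{Bri26}, and \cite{Par91,AP12} for abelian covers. Gillard \cite{Gil22} observed that the cocycle in a Galois action on a pp-divisor encodes a torsor. Langlois \cite{Lan20} used finite covers of the base to split the generic orbit of a connected reductive group. Wedhorn \cite{Wed18} used algebraic spaces to make the descent of colored fans effective. Coefficients at arbitrary valuations appear in \cite{AHS08}, and the morphisms of Theorem \ref{thm:main} c) are the orbit dominating ones of \cite{AIPSV12}.

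\paragraph{Conventions and settings.} The field $k$ is arbitrary. An \emph{algebraic group} is a group scheme of finite type over $k$, and $G$ is always an affine one. We fix a closed embedding $G\subset H:=\mathrm{GL}_n$. A \emph{space} is a separated algebraic space of finite type over $k$. A scheme is \emph{semi-projective} if it is projective over an affine scheme of finite type over $k$. Cones and polyhedra are rational, and cones need not be pointed. For a field $K\supset k$, we write $\V(K)$ for the set of valuations $K^*\to\Q$ that vanish on $k^*$, including the trivial one.

\paragraph{Layout of the paper.} Section \ref{sec:prelim} introduces $G$-normal spaces, their generic orbits, and models of fields. Section \ref{sec:split} treats split tori in the form that we need. Section \ref{sec:descent} proves a descent theorem valid for every affine algebraic group. Theorems \ref{thm:main} and \ref{thm:diag} are proved in Section \ref{sec:affine}, Theorem \ref{thm:fans} in Section \ref{sec:fans}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

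\section{Virtual tori and $G$-normal spaces}\label{sec:prelim}

\subsection{Virtual tori}

Put $\Gc:=(G_{\kb})^0_{\mathrm{red}}$. This is a smooth connected group, and $G(\Omega)=\Gc(\Omega)G(\kb)$ for every algebraically closed $\Omega\supset\kb$. A smooth connected affine group over $\kb$ is a torus unless it contains $\Ga$. Thus $G$ is a virtual torus if and only if $G_{\kb}$ has no subgroup isomorphic to $\Ga$. In that case we write $T=\Gc$, with character lattice $M$ and cocharacter lattice $N$.

\begin{example}\label{ex:groups}
Let $\operatorname{char}k=p$. In $\alpha_p\rtimes\Gm$ the torus is not normal. For $b\in k\setminus k^p$, the affine maps $x\mapsto\lambda x+a$ with $a^p=b(1-\lambda)^p$ form a one-dimensional virtual torus. Its only point over the separable closure is the identity, so it contains no nontrivial torus over any separable algebraic extension.
\end{example}

We use Chevalley's theorem in the following form \cite[Theorem 8.1]{Ryd15}: if an affine scheme maps onto an algebraic space by an integral morphism, then the target is affine.

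\begin{lemma}\label{lem:affine}
If $G$ is a virtual torus, then $H/G$ is affine, and so is $G/G'$ for every subgroup scheme $G'$.
\end{lemma}

\begin{proof}
We may assume $k=\kb$. The quotient $H/T$ is affine, and $H/T\to H/G$ is finite and surjective. The reduced scheme of $G/G'$ is a finite disjoint union of closed $T$-orbits. Chevalley's theorem applies in both cases.
\end{proof}

\subsection{$G$-normal spaces and generic orbits}

For a $G$-space $X$, put $X^{\#}:=H\times^GX$. The functor $X\mapsto X^{\#}$ is an equivalence from $G$-spaces to $H$-spaces with an equivariant morphism to $H/G$. Its inverse takes the fiber at the base point.

\begin{definition}
A $G$-space $X$ is \emph{$G$-normal} if $X^{\#}$ is integral and normal.
\end{definition}

Since $[X/G]=[X^{\#}/H]$, this does not depend on the embedding of $G$. For a finite group scheme acting on a variety it agrees with Brion's definition \cite[Lemma 4.1]{Bri24b}. The map $H\times X\to X^{\#}$ is faithfully flat, so integral normal $G$-spaces are $G$-normal. If $X^{\#}$ is merely integral, its normalization is $\tilde X^{\#}$ for a $G$-normal space $\tilde X$, finite over $X$. This is the \emph{equivariant normalization} of $X$.

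Let $K$ be a finitely generated extension of $k$, with algebraic closure $\Omega$. A \emph{homogeneous space over $K$} is a separated algebraic space $E$ of finite type over $K$, with a $G_K$-action, such that $E_\Omega$ is the quotient of $G_\Omega$ by a subgroup scheme. Then $E^{\#}:=H\times^GE$ is homogeneous under $H_K$. So it is smooth and geometrically integral over $K$, and $K$ is its field of $H$-invariant rational functions.

\begin{lemma}\label{lem:generic}
Let $X$ be a $G$-normal space.
\begin{enumerate}[i)]
\item The intersection $E_X$ of the nonempty $G$-stable open subspaces of $X$ is a homogeneous space over a finitely generated field $K_X$. The map $E_X^{\#}\to X^{\#}$ identifies the function fields, and $\OO(X)\subset\OO(E_X)$.
\item Let $E$ be a homogeneous space over $K$. An identification of the function fields of $E^{\#}$ and $X^{\#}$ that respects the birational $H$-actions and the maps to $H/G$ comes from an isomorphism $E\cong E_X$.
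\end{enumerate}
\end{lemma}

We call $E_X$ the \emph{generic orbit} of $X$.

\begin{proof}
i) A reduced algebraic stack with quasi-compact inertia has a dense open substack that is a gerbe over an algebraic space \cite[Tag 06RC]{Sta}. So there is a dense $G$-stable open $U\subset X$ such that $[U/G]$ is a gerbe over some $V$. After shrinking, $V$ is an integral affine scheme of finite type. The generic fiber of $U\to V$ is then a homogeneous space over $k(V)$. It is the intersection of the preimages of the nonempty open subsets of $V$. Every nonempty $G$-stable open subspace meets it, hence contains it. So it is $E_X$.

Now $E_X^{\#}$ is the generic fiber of $U^{\#}\to V$, and so it has the same function field as $X^{\#}$. By flat base change, $H\times E_X\to H\times X$ is schematically dominant. This gives the inclusion.

ii) Taking invariants gives $K=K_X$. An equivariant birational map between homogeneous spaces under $H_K$ is an isomorphism, as one sees by translating over $\Omega$. It remains to take fibers over the base point of $H/G$.
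\end{proof}

\subsection{Models of fields}

Let $\bar F$ be an algebraic extension of a finitely generated extension of $k$. A \emph{model} of $\bar F$ is the normalization $\bar W$ in $\bar F$ of an integral normal space $W$ such that $\bar F$ is algebraic over $k(W)\subset\bar F$. We call $W$ a \emph{level} of $\bar W$. Two models are equal if the identity of $\bar F$ extends to an isomorphism between them. The normalization of a level in a finite subextension of $\bar F$ is again a level, and $\bar W$ is the limit of these. In particular, a quasi-compact open subspace of $\bar W$ comes from a level. By Chevalley's theorem, the levels of an affine model are affine.

\begin{lemma}\label{lem:extend}
Let $W$ be an integral normal space, and let $q:W'\to W$ be an integral surjective morphism with $W'$ integral. Let $f$ be a rational map from $W$ to a space $Z$. If $f\circ q$ is a morphism, so is $f$. In particular, a model has at most one level with a given function field.
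\end{lemma}

\begin{proof}
Let $C\subset W\times Z$ be the closure of the graph. The morphism $W'\to C$ is dominant and integral, hence surjective. Thus $C\to W$ is universally closed with fibers of dimension zero. Being separated and of finite type, it is finite. It is also birational and $W$ is normal, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $F$ be finitely generated over $k$ and let $\bar F/F$ be algebraic. Let $\Sigma$ be a group of $F$-automorphisms of $\bar F$ whose fixed field is purely inseparable over $F$. If $\Sigma$ acts regularly on a model $\bar W$ of $\bar F$, then $\bar W$ has a level $W$ with function field $F$. If some level is semi-projective, so is $W$.
\end{lemma}

\begin{proof}
Choose a level $W_1$ whose function field contains $F$ and is $\Sigma$-stable. The group $\Sigma$ acts on this field through a finite quotient, and it acts regularly on $W_1$ by Lemma \ref{lem:extend}. The quotient of a space by a finite group is a space, and the quotient map is finite \cite[Section 5]{Ryd13}. So $W_2:=W_1/\Sigma$ is a level. Its function field $F_2$ is purely inseparable over $F$.

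If $F_2\ne F$, choose a power $q$ of the characteristic with $F_2^q\subset F$. Let $W_3$ be the reduced Frobenius twist $(W_2^{(q)})_{\mathrm{red}}$. The relative Frobenius $W_2\to W_3$ is finite and surjective, and $k(W_3)=kF_2^q\subset F$. Take for $W$ the normalization of $W_3$ in $F$. All these operations preserve semi-projectivity.
\end{proof}

\section{Split torus actions: graded algebras and pp-divisors}\label{sec:split}

The results of this section are variants of \cite[Theorems 3.1, 3.4 and 8.8]{AH06} and \cite[Theorem 1.2]{MN25a}. We need bases that are not geometrically integral and tails that are not pointed, so we give proofs. Let $M$ and $N$ be dual lattices, and let $K$ be finitely generated over $k$.

\subsection{Proper polyhedral divisors}

\begin{definition}
Let $Y$ be an integral normal semi-projective scheme with function field $K$. A \emph{pp-divisor} $\D=\sum\Delta_P\otimes P$ on $Y$ consists of a cone $\omega\subset N_\Q$ and, for each prime divisor $P$, a nonempty polyhedron $\Delta_P$ with tail $\omega$, equal to $\omega$ for almost all $P$. We require that
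\[\D(m):=\sum_P\min\langle m,\Delta_P\rangle\,P\]
be $\Q$-Cartier and semiample for $m\in\omega^\vee$, and big for $m\in\relint(\omega^\vee)$. It is \emph{minimal} if some finite sum of divisors $\D(m)$ is ample.
\end{definition}

Here \emph{big} means that $K$ is algebraic over the field generated by the ratios of sections of multiples of the divisor. For semiample divisors this agrees with the definition in \cite{AH06,MN25a}.

Call a graded $k$-subalgebra $A=\bigoplus A_m\chi^m$ of $K[M]$ \emph{admissible} if it is finitely generated, it is integrally closed in $K[M]$, and $K$ is algebraic over $\Frac A$. Then $A$ is integrally closed in $K(M)$, so $\Frac A$ is algebraically closed in $K(M)$. Hence $\Frac A=K(M')$, where $M'$ is the saturated sublattice spanned by the weights of $A$.

For any graded subalgebra $A$ and $v\in\V(K)$, put
\[\Delta_v(A):=\{u\in N_\Q\mid v(a)+\langle m,u\rangle\ge0\text{ for all }m\in M,\ a\in A_m\setminus\{0\}\}.\]
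The function $\sum a_m\chi^m\mapsto\min_m(v(a_m)+\langle m,u\rangle)$ is a valuation of $K[M]$. Therefore $\Delta_v(A)$ can be computed on homogeneous generators, and it does not change under integral extensions.

Suppose that $A$ is generated by finitely many nonzero elements $a_i\chi^{m_i}$. By Farkas' lemma, $\Delta_v(A)$ is nonempty if and only if $v\ge0$ on $A_0$. In that case, for $m\in\cone(m_i)\cap M$,
\begin{equation}\label{eq:LP}
\min\langle m,\Delta_v(A)\rangle=\max\{-v(a)/l\mid l\ge1,\ a\in A_{lm}\setminus\{0\}\}.
\end{equation}
Indeed, the inequality $\ge$ is clear. By linear programming duality, the left side equals $-\sum c_iv(a_i)$ for some rationals $c_i\ge0$ with $\sum c_im_i=m$. Take $a=\prod a_i^{lc_i}$ with $l$ sufficiently divisible.

\subsection{From pp-divisors to algebras and back}

\begin{proposition}\label{prop:forward}
Let $\D$ be a pp-divisor on $Y$. Put $A=A[Y,\D]$ and $\Delta_v=\Delta_v(A)$.
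\begin{enumerate}[i)]
\item The algebra $A$ is admissible.
\item The set $\Delta_v$ is nonempty if and only if $v$ has a center on $Y$. Then $\min\langle m,\Delta_v\rangle=v(\D(m))$ for $m\in\omega^\vee$, where $v$ is evaluated on a local equation. In particular, $\Delta_{\ord_P}=\Delta_P$, and the trivial valuation gives $\omega$.
\item Let $Y'$ be the normalization of $Y$ in a finite extension $K'$. The pullback $\D'$ of $\D$ is a pp-divisor, minimal if $\D$ is, and $A[Y',\D']$ is the integral closure of $A$ in $K'[M]$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The algebra $A$ is cut out in $K[\omega^\vee\cap M]$ by the valuations attached to the pairs $(\ord_P,u)$ with $u\in\Delta_P$. So it is integrally closed in $K(M)$. Choose a fan of pointed cones with support $\omega^\vee$, on each of which $m\mapsto\D(m)$ is linear. On each ray choose a nonzero $\theta\in M$ such that $\D(\theta)$ is Cartier and globally generated.

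\emph{Claim.} Let $B\subset A$ be a graded subalgebra such that $Y$ is proper over $\Spec B_0$ and each $B_\theta$ generates $\OO_Y(\D(\theta))$. Then $A$ is integral over $B$.

Let $R$ be a valuation ring of $K(M)$ containing $B$. It contains $\OO_{Y,y}$ for some $y\in Y$. Choose $b_\theta\in B_\theta$ generating $\OO_Y(\D(\theta))$ at $y$. Given $a\in A_m$, write $lm=\sum l_\theta\theta$ with integers $l>0$ and $l_\theta\ge0$, using the rays of a single cone. Then $a^l/\prod b_\theta^{l_\theta}$ is regular at $y$. Hence $(a\chi^m)^l\in R$, and so $a\chi^m\in R$. This proves the claim, without using bigness.

We can choose $B$ finitely generated. Then $A$ is the integral closure of $B$ in the finitely generated field $K(M)$, so it is finite over $B$. Bigness shows that $K$ is algebraic over $\Frac A$.

ii) The first assertion holds because $Y$ is proper over $\Spec A_0$. The second follows from \eqref{eq:LP}, since some multiple of $\D(m)$ has a section that does not vanish at the center of $v$.

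iii) Finite surjective pullback preserves semiampleness, bigness and ampleness. Apply the claim on $Y'$ with $B=A$.
\end{proof}

\begin{proposition}\label{prop:backward}
Every admissible algebra $A\subset K[M]$ equals $A[Y,\D]$ for a unique pair $(Y,\D)$ with $k(Y)=K$ and $\D$ minimal.
\end{proposition}

\begin{proof}
Let $a_i\chi^{m_i}$ be generators, and put $\omega^\vee=\cone(m_i)$. Choose a fan of pointed cones with support $\omega^\vee$ such that every cone generated by some of the $m_i$ is a union of cones of the fan. The normal cones of a nonempty $\Delta_v(A)$ are of this form. So the function \eqref{eq:LP} is linear on each cone of the fan.

Choose a finite set $\Theta\subset\omega^\vee\cap M$ containing a nonzero point of each ray and a point of $\relint(\omega^\vee)$. After passing to multiples, we have $A_{l\theta}=A_\theta^l\ne0$ for all $\theta\in\Theta$ and $l\ge1$. Generators of the $A_0$-module $A_\theta$ define a $K$-point of a projective space $\PP_\theta$. Let $Y_0$ be the closure of the image of
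\[\Spec K\longrightarrow\Spec A_0\times\prod_{\theta\in\Theta}\PP_\theta.\]

Since $K\subset\Frac A$, every $c\in K$ is a ratio $a/b$ with $a,b\in A_m$ for some $m$. If $\theta\in\relint(\omega^\vee)\cap M$, there are $j,l\ge1$ and a nonzero $b'\in A_{l\theta-jm}$. Then $c^j=a^jb'/b^jb'$ is a ratio of elements of $A_{l\theta}$. In particular $K$ is finite over $k(Y_0)$. Let $Y$ be the normalization of $Y_0$ in $K$, and put $\Delta_P:=\Delta_{\ord_P}(A)$. These polyhedra are nonempty with tail $\omega$, and almost all equal $\omega$.

By \eqref{eq:LP}, for $\theta\in\Theta$ the divisor $\D(\theta)$ is the Cartier divisor whose sheaf is generated by $A_\theta$. So $\sum_\Theta\D(\theta)$ is ample, and by linearity every $\D(m)$ is $\Q$-Cartier and semiample. We have $A\subset A[Y,\D]$, so the previous paragraph gives bigness. The claim above, with $B=A$, gives $A=A[Y,\D]$.

Let $(Y_1,\D_1)$ be another minimal pair with algebra $A$. For $l$ sufficiently divisible, $A_\theta^l$ generates an invertible sheaf on $Y_1$, hence so does $A_\theta$. This gives a proper birational morphism $Y_1\to Y$. By Proposition \ref{prop:forward} ii), each $\D_1(m)$ is the pullback of $\D(m)$. Since a sum of these divisors is ample, the morphism is finite. So it is an isomorphism.
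\end{proof}

\subsection{Passing to the algebraic closure}\label{sec:closure}

Let $\Omega$ be an algebraic closure of $K$. A pp-divisor $\D$ on a base $Y'$ with $K\subset k(Y')\subset\Omega$ has a coefficient $\Delta_v$ at every $v\in\V(\Omega)$, by restriction of $v$. Let $\bar A(\D)$ be the integral closure of $A[Y',\D]$ in $\Omega[M]$. By Proposition \ref{prop:forward}, we have $\Delta_v=\Delta_v(\bar A(\D))$ and, for $a\in\Omega^*$,
\begin{equation}\label{eq:dual}
a\chi^m\in\bar A(\D)\iff v(a)+\langle m,u\rangle\ge0\ \text{ for all }v\in\V(\Omega),\ u\in\Delta_v.
\end{equation}
We identify two pp-divisors if they have the same coefficients at all $v$, or equivalently the same algebra $\bar A(\D)$. The resulting class is a \emph{pp-divisor over $\Omega$}, and we say that it \emph{lives on} $Y'$.

\begin{lemma}\label{lem:invariant}
Suppose that $\Delta_{v\circ\gamma}=\Delta_v$ for all $v$ and all $\gamma\in\Aut(\Omega/K)$. Then $\D$ is the class of a minimal pp-divisor on a base with function field $K$.
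\end{lemma}

\begin{proof}
We may assume that $K'=k(Y')$ is normal over $K$. By \eqref{eq:dual}, $A'=A[Y',\D]$ is stable under $\Aut(K'/K)$. For $f\in A'$, a power of the polynomial $\prod_\gamma(x-\gamma f)$ has coefficients in $A:=A'\cap K[M]$. So $A'$ is integral over $A$, and $A$ is finitely generated by the Artin--Tate lemma. Thus $A$ is admissible, and Proposition \ref{prop:backward} applies.
\end{proof}

\section{Descent to the ground field and to the full group}\label{sec:descent}

In this section $G$ is any affine algebraic group. Fix a homogeneous space $E$ over $K$ and an algebraic closure $\Omega$ of $K$, and take $\kb\subset\Omega$. Put
\[\Gamma:=\Aut(\Omega/K),\qquad\Pi:=G(\Omega)\rtimes\Gamma.\]
The group $\Pi$ acts transitively on $E(\Omega)$ by $(g,\gamma)z=g\,\gamma(z)$. For $z\in E(\Omega)$, let $\Pi_z\subset\Pi$ and $G_z\subset G_\Omega$ be the stabilizers, and put $S_z:=(G_z)^0_{\mathrm{red}}\subset\Gc_\Omega$. Note that $\Pi_z\to\Gamma$ is surjective.

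\subsection{Equivariant models}

Let $S\subset\Gc_\Omega$ be a smooth connected subgroup. A \emph{$\Gc$-model of type $S$} is a model $Z$ of the function field $\Omega(\Gc/S)$ on which the birational action of $\Gc$ is regular.

Let $K'/K$ be finite and large enough that $\Gc$ is defined over $k'=K'\cap\kb$ and $S$ is defined over $K'$. By Lemma \ref{lem:extend}, a level of $Z$ with function field $K'(\Gc/S)$ carries an action of $\Gc$ over $k'$. The same argument applies to $H$-actions, and to maps to $H/\Gc$, on models of $\Omega(H/S)$. At such a level we can apply the induction equivalence and Lemma \ref{lem:generic} ii) to the smooth connected group $\Gc$. It follows that
\begin{equation}\label{eq:induce}
Z\longmapsto H\times^{\Gc}Z
\end{equation}
is a bijection from the $\Gc$-models of type $S$ to those models of $\Omega(H/S)$ on which the action of $H$ and the map to $H/\Gc$ are regular.

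For $\pi=(g,\gamma)\in\Pi$, let $r_\pi$ be the semilinear automorphism of $H_\Omega$ given on $H(\Omega)$ by $h\mapsto\gamma(h)g^{-1}$. This is an action of $\Pi$. Write $g=\ff g_0$ with $\ff\in\Gc(\Omega)$ and $g_0\in G(\kb)$. Composing $r_\pi$ with left multiplication by $g_0$ gives
\begin{equation}\label{eq:tau}
\tau:h\longmapsto g_0\gamma(h)g_0^{-1}\ff^{-1}.
\end{equation}
The map $\tau$ preserves $\Gc_\Omega$. It is equivariant for the semilinear automorphism $h\mapsto g_0\gamma(h)g_0^{-1}$ of the pair $(H_{\kb},\Gc)$. So it transports a $\Gc$-model $Z$ of type $S$ to a $\Gc$-model $\pi\cdot Z$ of type $g\gamma(S)g^{-1}$, compatibly with \eqref{eq:induce}. Left multiplication by $g_0$ fixes every model with a regular $H$-action. Hence
\begin{equation}\label{eq:transport}
r_\pi\ \text{ transports }\ H\times^{\Gc}Z\ \text{ to }\ H\times^{\Gc}(\pi\cdot Z).
\end{equation}
In particular, $\pi\cdot Z$ does not depend on the decomposition of $g$, and $\Pi$ acts on $\Gc$-models.

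\subsection{The descent theorem}

\begin{theorem}\label{thm:descent}
The $G$-normal spaces $X$ with generic orbit $E$, up to isomorphisms inducing the identity on $E$, correspond bijectively to the families $(Z_z)_{z\in E(\Omega)}$ such that $Z_z$ is a $\Gc$-model of type $S_z$ and $Z_{\pi z}=\pi\cdot Z_z$ for all $\pi\in\Pi$. The orbit map $s\mapsto sz$ extends to an integral morphism $Z_z\to X$. If $G$ is a virtual torus, then $X$ is affine if and only if $Z_z$ is affine.
\end{theorem}

\begin{proof}
Let $F$ be the function field of $E^{\#}$, and put $\bar F_z:=\Omega(H/S_z)$. The orbit map $o_z:H_\Omega\to E^{\#}$, $h\mapsto hz$, makes $\bar F_z$ an algebraic extension of $F$, because $H_\Omega/S_z\to H_\Omega/G_z=E^{\#}_\Omega$ is finite. We have $o_{\pi z}\circ r_\pi=o_z$. So $r_\pi$ induces an $F$-isomorphism between $\bar F_z$ and $\bar F_{\pi z}$, and $\Pi_z$ acts on $\bar F_z$ over $F$.

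The subgroup $G_z(\Omega)\subset\Pi_z$ has fixed field $\Omega(H/(G_z)_{\mathrm{red}})$. This is purely inseparable over $\Omega(H/G_z)=\Omega\otimes_KF$. On the latter field $\Pi_z$ acts through its surjection onto $\Gamma$, and $\Omega^\Gamma$ is purely inseparable over $K$. Therefore \emph{the fixed field of $\Pi_z$ in $\bar F_z$ is purely inseparable over $F$.}

Given $X$, let $\bar W_z$ be the normalization of $X^{\#}$ in $\bar F_z$. The action of $H$ on $X^{\#}$ lifts to $\bar W_z$, because $H\times\bar W_z$ is normal. The rational map $\bar W_z\dashrightarrow H/\Gc$ is regular, because $\bar W_z$ is normal and $H/\Gc$ is finite over $(H/G)_{\kb}$. By \eqref{eq:induce},
\[\bar W_z=H\times^{\Gc}Z_z\]
for a unique $\Gc$-model $Z_z$. Since $r_\pi$ is an isomorphism over $F$, it transports $\bar W_z$ to $\bar W_{\pi z}$. So $Z_{\pi z}=\pi\cdot Z_z$ by \eqref{eq:transport}. The space $X^{\#}$ is the only level of $\bar W_z$ with function field $F$, so the family determines $X$.

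Conversely, let an equivariant family be given, and fix $z$. By \eqref{eq:transport}, $\Pi_z$ acts regularly on $\bar W:=H\times^{\Gc}Z_z$. By Lemma \ref{lem:descend}, $\bar W$ has a level $W$ with function field $F$. From $E^{\#}$ it inherits a birational $H$-action and a rational map to $H/G$. Both are regular, by Lemma \ref{lem:extend} applied to $H\times\bar W\to H\times W$ and to $\bar W\to W$. Thus $W=X^{\#}$ for a $G$-normal space $X$, whose generic orbit is $E$ by Lemma \ref{lem:generic} ii). The family of $X$ agrees with the given one at $z$, hence everywhere by transitivity.

The morphism $\bar W_z\to X^{\#}$ is integral. It sends the closed subspace $Z_z$, which is the fiber over the base point of $H/\Gc$, into the fiber $X$ over the base point of $H/G$. This gives the integral morphism $Z_z\to X$. In particular $Z_z$ is affine if $X$ is. If $\Gc=T$ and $Z_z$ is affine, then $\bar W_z$ is affine over the affine scheme $H/T$. By Chevalley's theorem $X^{\#}$ is affine, and so is its closed subspace $X$.
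\end{proof}

\section{Affine $G$-normal schemes and pp-divisors}\label{sec:affine}

In this section and the next, $G$ is a virtual torus. Homogeneous spaces are then affine, by Lemma \ref{lem:affine}. Elements of $T(\Omega)=N\otimes\Omega^*$ are the plurifunctions of \cite{AH06}. Each $v\in\V(\Omega)$ induces a homomorphism $v:T(\Omega)\to N_\Q$.

\subsection{Proper polyhedral divisors on a homogeneous space}

The groups $G(\kb)$ and $\Gamma$ act on $N$ and $M$ by conjugation. For $\pi=(\ff g_0,\gamma)$, the map \eqref{eq:tau} transports the function $a\chi^m$ on $T_\Omega$ to $\gamma(a)\chi^{m'}(\ff)\chi^{m'}$, where $m'=g_0\gamma m$. So it carries $\bar A(\D)$ to $\bar A(\pi\cdot\D)$, where $\pi\cdot\D$ has the coefficients
\begin{equation}\label{eq:action}
(\pi\cdot\D)_v:=g_0\gamma(\Delta_{v\circ\gamma})-v(\ff).
\end{equation}
In other words, $\pi\cdot\D=(g_0\gamma)_*\D-\divr(\ff)$. If $\D$ lives on $Y'$, then $\pi\cdot\D$ lives on a finite cover of the $\gamma$-conjugate of $Y'$, and minimality is preserved.

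Let $S\subset T_\Omega$ be a subtorus and let $M_S\subset M$ be the character lattice of $T/S$. We say that $\D$ has \emph{type $S$} if $\omega^\vee$ spans $M_S\otimes\Q$. For trivial $S$ this means that $\omega$ is pointed. A large level of an affine $T$-model of type $S$ is the spectrum of a normal graded subalgebra of $K'[M]$ with fraction field $K'(M_S)$. Such an algebra is admissible. By Section \ref{sec:split}, the map
\begin{equation}\label{eq:dictionary}
\D\longmapsto\Spec\bar A(\D)
\end{equation}
is therefore a bijection from the pp-divisors over $\Omega$ of type $S$ to the affine $T$-models of type $S$. It commutes with the actions of $\Pi$.

\begin{definition}\label{def:twisted}
Let $Y$ be an integral normal semi-projective scheme with function field $K$, and let $E$ be a homogeneous space over $K$. A \emph{pp-divisor on $(Y,E)$} is a family $\D=(\D^z)_{z\in E(\Omega)}$ of pp-divisors over $\Omega$ such that
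\begin{enumerate}[i)]
\item $\D^z$ has type $S_z$ and lives on the normalization of $Y$ in a finite extension of $K$;
\item $\D^{\pi z}=\pi\cdot\D^z$ for all $\pi\in\Pi$.
\end{enumerate}
It is \emph{minimal} if the $\D^z$ are minimal on such normalizations.
\end{definition}

To give $\D$ is to give, for a single $z$, a pp-divisor $\D^z$ as in i) that is fixed by $\Pi_z$. This group permutes transitively the valuations of $\Omega$ that extend a given $\ord_P$. So $\D$ is determined by the tail of $\D^z$ and one polyhedron for each prime divisor $P$ of $Y$.

Let $\rho_z:\OO(E)\to\Omega[M]$ be the pullback along the orbit map $T_\Omega\to E$, $s\mapsto sz$. We define
\[A[Y,E,\D]:=\text{the largest $G$-submodule $V\subset\OO(E)$ with }\rho_z(V)\subset\bar A(\D^z).\]
Here $\OO(E)$ is viewed as a representation of the group scheme $G$ over $k$. The proof below shows that the result does not depend on $z$.

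\subsection{Proof of Theorem \ref{thm:main} a) and b)}

By \eqref{eq:dictionary} and Theorem \ref{thm:descent}, a pp-divisor $\D$ on $(Y,E)$ defines an affine $G$-normal scheme $X$ with generic orbit $E$.

\begin{lemma}\label{lem:formula}
The algebra $\bar A(\D^z)$ is the integral closure of $\rho_z(\OO(X))$ in $\Omega[M]$, and $\OO(X)=A[Y,E,\D]$.
\end{lemma}

\begin{proof}
The first assertion holds because $Z_z=\Spec\bar A(\D^z)\to X$ is integral. It gives $\OO(X)\subset A[Y,E,\D]$.

Conversely, let $V$ be a finite-dimensional $G$-submodule of $A[Y,E,\D]$, and let $f\in V$. Since $H/G$ is affine, the sections of the bundle $H\times^GV$ surject onto its fiber $V$. So $f$ is the restriction to $E$ of some
\[\tilde f\in(\OO(H)\otimes V)^G\subset\OO(E^{\#}).\]
The pullback of $\tilde f$ along $(h,s)\mapsto hsz$ is $(1\otimes\rho_z)(\tilde f)$. It lies in $\OO(H)\otimes\bar A(\D^z)=\OO(H\times Z_z)$. Thus $\tilde f$ is regular on $H\times^TZ_z$. By Lemma \ref{lem:extend} it is regular on $X^{\#}$. Restricting to $X$ gives $f\in\OO(X)$.
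\end{proof}

Since $\OO(E)^G=K$, the lemma gives $\OO(X)^G=K\cap\bar A(\D^z)_0$. The ring $\bar A(\D^z)_0$ is the integral closure of $\OO(Y)$ in $\Omega$, so $\OO(X)^G=\OO(Y)$. This proves a).

For b), let $X$ be affine and $G$-normal. By a), we must take $E=E_X$ and $K=K_X$. Theorem \ref{thm:descent} and \eqref{eq:dictionary} give a unique equivariant family $(\D^z)$ that defines $X$. It remains to find $Y$.

By Proposition \ref{prop:backward}, $\D^z$ is minimal on some base $Y'$. Let $\bar Y_z$ be the normalization of $Y'$ in $\Omega$. It does not depend on $Y'$, by Proposition \ref{prop:forward} iii) and the uniqueness in Proposition \ref{prop:backward}. By \eqref{eq:action}, $\bar Y_{gz}=\bar Y_z$ for $g\in G(\Omega)$, and $\gamma\in\Gamma$ transports $\bar Y_z$ to $\bar Y_{\gamma(z)}$. So this model is independent of $z$, and $\Gamma$ acts regularly on it. By Lemmas \ref{lem:extend} and \ref{lem:descend}, it has exactly one level $Y$ with function field $K$, and $Y$ is semi-projective. This is the unique base on which $\D$ is minimal.\qed

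\subsection{Functoriality}

For $i=1,2$, let $\D_i$ be a pp-divisor on $(Y_i,E_i)$ for a virtual torus $G_i$, and put $X_i=X(Y_i,E_i,\D_i)$. Let $\varphi:G_1\to G_2$ be a homomorphism and $\varepsilon:E_1\to E_2$ a $\varphi$-equivariant $k$-morphism. On invariants, $\varepsilon$ induces an inclusion $K_2\subset K_1$, which we extend to $\Omega_2\subset\Omega_1$. Then $\varphi$ induces $\varphi_*:N_1\to N_2$. Choose $z_1\in E_1(\Omega_1)$. Since $G_2(\Omega_1)=T_2(\Omega_1)G_2(\kb)$, we can write
\[\varepsilon(z_1)=\ff z_2,\qquad \ff\in T_2(\Omega_1),\quad z_2\in E_2(\Omega_2).\]

\begin{definition}
The pair $(\varphi,\varepsilon)$ is a \emph{morphism of pp-divisors} if, for all $v\in\V(\Omega_1)$,
\begin{equation}\label{eq:morphism}
\varphi_*\bigl((\D_1^{z_1})_v\bigr)+v(\ff)\subset(\D_2^{z_2})_{v|\Omega_2}.
\end{equation}
\end{definition}

When the map $\psi$ between the bases is regular, this is the condition $\psi^*\D_2\le\varphi_*\D_1+\divr(\ff)$ of \cite[Definition 8.3]{AH06}.

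\begin{proposition}\label{prop:functor}
The map $\varepsilon$ extends to a morphism $X_1\to X_2$ if and only if \eqref{eq:morphism} holds. In particular, \eqref{eq:morphism} is independent of the choices and stable under composition.
\end{proposition}

\begin{proof}
Define $\vartheta:\Omega_2[M_2]\to\Omega_1[M_1]$ by $a\chi^m\mapsto a\chi^m(\ff)\chi^{\varphi^*m}$. Then $\rho_{z_1}\circ\varepsilon^*=\vartheta\circ\rho_{z_2}$. The subspace $\varepsilon^*\OO(X_2)$ is a $G_1$-submodule of $\OO(E_1)$. By Lemma \ref{lem:formula}, it lies in $\OO(X_1)$ if and only if $\vartheta$ maps $\rho_{z_2}(\OO(X_2))$ into $\bar A(\D_1^{z_1})$. Taking integral closures, this is equivalent to $\vartheta(\bar A(\D_2^{z_2}))\subset\bar A(\D_1^{z_1})$. By \eqref{eq:dual}, it says that
\[v(a)+\langle m,\varphi_*u+v(\ff)\rangle\ge0\]
for all nonzero $a\chi^m\in\bar A(\D_2^{z_2})$, all $v$ and all $u\in(\D_1^{z_1})_v$. This is \eqref{eq:morphism}.
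\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} c)]
As $\OO(X_i)\subset\OO(E_i)$, the extension $f$ of $\varepsilon$ is unique and equivariant, and $G_2\cdot f(X_1)$ is dense. Conversely, let $f$ be equivariant with $G_2\cdot f(X_1)$ dense. The preimage of a nonempty $G_2$-stable open subset is nonempty and $G_1$-stable, so it contains $E_1$. By Lemma \ref{lem:generic} i), $f$ restricts to a unique $\varepsilon:E_1\to E_2$. By Proposition \ref{prop:functor} the functor is thus fully faithful. It is essentially surjective by b).
\end{proof}

\paragraph{Recovering Theorem \ref{thm:MN}.} Let $G$ be a torus split by $L$, acting effectively on a geometrically integral $X$. Then $E$ is a torsor, so it has a point $z$ over $KL$. By Lemma \ref{lem:invariant}, $\D^z$ lives on $Y_L$. For $\gamma\in\Gal(L/k)$, write $\gamma(z)=\ff_\gamma z$ with $\ff_\gamma\in N\otimes(KL)^*$. Then $(\ff_\gamma)$ is a cocycle, and condition ii) of Definition \ref{def:twisted} becomes
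\[\gamma_*\D^z=\D^z-\divr(\ff_\gamma).\]
Up to conventions on inverses, this is a Galois semilinear action in the sense of \cite{MN25a}. Conversely, such an action defines $Y$, $G$ and $E$ by Galois descent.

\subsection{Diagonalizable groups}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Every subgroup scheme of $G_\Omega$ is defined over $k$. Since $G$ is commutative, $G_z$ acts trivially on $E$, hence on $X$. So the action is effective if and only if $E$ is a torsor. By Hilbert's Theorem 90 and the Kummer sequence, the torsors are given by
\[\OO(E)=K[M][y_1,\dots,y_r]/(y_i^{d_i}-\alpha_i),\qquad\alpha_i\in K^*.\]
Let $z$ be a point with $\chi^m(z)=1$ for all $m$, and put $\beta_i=y_i(z)$. The group $\Gamma$ moves $z$ by elements of $\prod\mu_{d_i}(\kb)$, and these act trivially in \eqref{eq:action}. So $\D^z$ is fixed by $\Pi_z$ if and only if it is fixed by $\Gamma$. By Lemma \ref{lem:invariant}, the minimal pp-divisors on $(Y,E)$ are the minimal pp-divisors $\D$ on $Y$ with pointed tail.

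The $G$-submodules of $\OO(E)$ are the graded subspaces. Moreover $\rho_z(a\chi^my^j)=a\beta^j\chi^m$. For $a\in K^*$, this lies in $\bar A(\D)$ if and only if $m\in\omega^\vee$ and
\[\divr(a)+\sum_i\frac{j_i}{d_i}\divr(\alpha_i)+\D(m)\ge0.\]
This gives the formula for the algebra.

a) An isomorphism of torsors over a field isomorphism $\psi^*$ has the form $\chi^m\mapsto\chi^m(\ff)\chi^m$, $y_i'\mapsto c_iy_i$, with $\ff\in N\otimes K^*$ and $\psi^*\alpha_i'=c_i^{d_i}\alpha_i$. Apply Proposition \ref{prop:functor} to it and to its inverse. It extends to an isomorphism if and only if $\psi^*\D'$ and $\D+\divr(\ff)$ have the same coefficients at all valuations. In that case $\psi$ is an isomorphism $Y\to Y'$, by minimality.

b) We have $\OO(X)\subset\OO(E)$, and $E$ is an intersection of open subschemes of $X$. So $X$ is geometrically integral if and only if $\OO(E)\otimes_k\kb$ is a domain. This means that $K_1:=K\otimes_k\kb$ and $K_1[y]/(y_i^{d_i}-\alpha_i)$ are fields. The first condition says that $Y$ is geometrically integral.

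Split $\prod\mu_{d_i}$ into its \'etale and infinitesimal factors. The second algebra is the tensor product of the algebras of the two corresponding torsors, and it is a field if and only if both are. For the \'etale factor, this means that the Galois group of $K_1$ surjects onto it. Surjectivity can be tested modulo each prime $\ell$, which gives the condition on $\ell$-th powers by Kummer theory. The infinitesimal factor gives a field if and only if the $\alpha_i$ with $p\mid d_i$ are $p$-independent in $K_1$. This is the linear independence of their differentials.
\end{proof}

\subsection{Two noncommutative examples}

\begin{example}
Let $G=\Gm\rtimes\mathbb Z/2$, $K=k(c)$ and $E=\{xy=c\}$. The torus acts with weights $(1,-1)$ and the involution $g_0$ swaps the coordinates. The point $z=(1,c)$ is fixed by $\Gamma$ and by $c^{-1}g_0$, and $S_z$ is trivial. By \eqref{eq:action}, a minimal pp-divisor on $(Y,E)$ is one on $Y$ with pointed tail and $\Delta_v=v(c)-\Delta_v$ for all $v$. So the tail is $\{0\}$, the curve $Y$ is affine, and each $\Delta_P$ is a segment centered at $\frac12\ord_P(c)$. The plane $\A^2$ corresponds to $[0,1]\otimes\{0\}$ on $\A^1$.
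\end{example}

\begin{example}
Let $G=\alpha_p\rtimes\Gm$ act on $\A^2$ by $(a,\lambda)(x,s)=(\lambda x+a,\lambda s)$, and put $w=x/s$. The generic orbit is the torsor $E=\Spec k(w)[s^{\pm1}]$ over $K=k(w^p)$. The point $z$ given by $s=1$ is fixed by $\Gamma$. For an integer $e\ge1$, take $\D^z=[e,\infty)\otimes\{\infty\}$ on the projective line with coordinate $w$.

The $G$-submodules of $\OO(E)$ are the graded subspaces stable under $\partial=s^{-1}d/dw$. The preimage of $\bar A(\D^z)$ is spanned by the $s^mw^j$ with $0\le j\le em$. Let $\bar\jmath$ be the remainder of $j$ modulo $p$. Then $\partial^i(s^mw^j)$ is a multiple of $s^{m-i}w^{j-i}$, nonzero exactly when $i\le\bar\jmath$. Hence
\[A[\PP^1,E,\D]=\operatorname{span}_k\{s^mw^j\mid j\ge0,\ j+(e-1)\bar\jmath\le em\}.\]
For $e=1$ this is $k[x,s]$. For $p=2$ and $e=3$ it contains $(sw^3)^2$ but not $sw^3$. So this surface is $G$-normal but not normal.
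\end{example}

\section{Nonaffine $G$-normal spaces}\label{sec:fans}

Let $\D$ and $\D'$ be pp-divisors over $\Omega$ of the same type. The integral closure of the algebra generated by $\bar A(\D)$ and $\bar A(\D')$ defines a pp-divisor $\D\cap\D'$. Its coefficients are $\Delta_v\cap\Delta_v'$. Following \cite{AHS08}, we call $\D'$ a \emph{face} of $\D$ if $\bar A(\D)\subset\bar A(\D')$ and this inclusion defines an open immersion.

\begin{definition}\label{def:fan}
A \emph{divisorial fan of type $S$} is a nonempty finite set of pp-divisors over $\Omega$ of type $S$, closed under intersection, in which $\D\cap\D'$ is always a face of $\D$ and of $\D'$. A \emph{divisorial fan on $E$} is a family $(\Sf^z)_{z\in E(\Omega)}$ such that $\Sf^z$ is a divisorial fan of type $S_z$ and $\Sf^{\pi z}=\pi\cdot\Sf^z$ for all $\pi\in\Pi$.
\end{definition}

Intersections are taken at all valuations, so no separateness condition has to be added.

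\begin{lemma}\label{lem:cover}
Every $T$-model $Z$ of type $S$ is covered by finitely many $T$-stable affine open subsets.
\end{lemma}

\begin{proof}
Write $Z$ as the normalization of a normal $T/S$-space $Z'$ of finite type over $\kb$, with function field $K'(M_S)$. Over an algebraically closed field, every closed point of a separated algebraic space of finite type with a torus action has an equivariant affine \'etale neighborhood \cite[Theorem 4.1]{AHR20}. So there is a finite $T/S$-equivariant \'etale cover $U_i\to Z'$, with each $U_i$ affine and connected.

Every homogeneous function on $U_i$ is the product of some $\chi^m$ and an invariant rational function. Hence the function field of $U_i$ is $K_i(M_S)$, with $K_i/K'$ finite and separable. Choose a finite extension $K''\subset\Omega$ of $K'$ that splits all the $K_i$. Let $Z''$ be the normalization of $Z'$ in $K''(M_S)$. Each connected component of $Z''\times_{Z'}U_i$ is affine and $T$-stable. It is also separated, \'etale and birational over $Z''$, so it is an open subspace. These components cover $Z''$, and their preimages cover $Z$.
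\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fans}]
Let $\Sf^z=\{\D_i\}$. Choose levels $Z_i$ of $\Spec\bar A(\D_i)$ and $Z_{ij}$ of $\Spec\bar A(\D_i\cap\D_j)$, all with the same function field. For large levels, $Z_{ij}\to Z_i$ is an open immersion. Indeed, the image in the limit comes from an open subset of a level, and Lemma \ref{lem:extend} identifies this subset with $Z_{ij}$.

Identify points with their local rings in the common function field. A local ring that belongs to both $Z_i$ and $Z_j$ contains $\OO(Z_{ij})$, so it belongs to $Z_{ij}$. Thus the $Z_i$ glue to a normal scheme with a torus action, in which $Z_i\cap Z_j=Z_{ij}$. This scheme is separated, since the immersions $Z_{ij}\to Z_i\times Z_j$ are finite. It is a level of a $T$-model $Z_z$. The family $(Z_z)$ is equivariant, and Theorem \ref{thm:descent} produces $X(E,\Sf)$.

Conversely, let $X$ be a $G$-normal space with family $(Z_z)$, and fix $z$. Cover $Z_z$ as in Lemma \ref{lem:cover}. Each member $U$ of the cover has a finite $\Pi_z$-orbit. Indeed, $H\times^TU$ is a quasi-compact open subspace of $\bar W_z$, so it comes from a level on which $\Pi_z$ acts through a finite quotient. Add to the cover all $\Pi_z$-translates, and then all finite intersections. Since $Z_z$ is separated, the intersection of two affine open subsets is affine, with algebra generated by their two algebras. By \eqref{eq:dictionary} we obtain a $\Pi_z$-stable divisorial fan that glues to $Z_z$. It extends to a divisorial fan on $E$ that defines $X$.
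\end{proof}

Virtual tori also occur in the study of smooth connected groups that are not affine.

\begin{corollary}
Let a semi-abelian variety $B$ act effectively on an integral normal separated scheme $X$ of finite type over $k$. Then $X$ is covered by $B$-stable open subsets of the form $B\times^GX(E,\Sf)$, where $G\subset B$ is a virtual torus.
\end{corollary}

\begin{proof}
By \cite[Theorems 1 and 2]{Bri17}, $X$ is covered by $B$-stable open subsets $U$, each with an equivariant immersion into some $B\times^G\PP(V)$. Here $G\subset B$ is a subgroup scheme and $V$ is a finite-dimensional $G$-module. So $U=B\times^GZ$ with $Z\subset\PP(V)$. Since $B$ is commutative, the kernel of $G\to\mathrm{GL}(V)$ acts trivially on $U$, and so it is trivial. Hence $G$ is affine, and it is a virtual torus. Finally $[Z/G]=[U/B]$, so $Z$ is $G$-normal and Theorem \ref{thm:fans} applies.
\end{proof}

\section{Groups containing the additive group}\label{sec:sharp}

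We prove Theorem \ref{thm:sharp}. The field $k$ is now uncountable and algebraically closed.

Suppose first that $G$ is a virtual torus, and let $X$ be as in the statement. Its generic orbit is the trivial torsor over $k(t)$. Let $z$ be the point given by the trivialization over $\A^1\setminus\{0\}$. The minimal base $Y$ is a semi-projective curve with $\OO(Y)=k[t]$, so $Y=\A^1$. By Lemma \ref{lem:invariant}, $\D^z$ lives on $Y$. Since $\rho_z(\OO(X))[1/t]=k[M][t^{\pm1}]$, Lemma \ref{lem:formula} gives $\Delta_v=\{0\}$ whenever $v(t)=0$. Hence $\D^z=\Delta\otimes\{0\}$ for a rational polytope $\Delta$, which determines $X$. There are countably many such polytopes.

Suppose now that there is a closed embedding $u:\Ga\to G$. We construct analogues of the Danielewski surfaces.

\paragraph{A family of $G$-normal schemes.} Take $G\subset\mathrm{SL}_n$, with matrix coordinates $x_{ij}$, and let $e$ bound the degrees of the entries of $u(s)$. Choose $h\in\OO(G)$ that is not constant on $u(\Ga)$, and write
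\[h(g\,u(s))=\sum_{j=0}^dh_j(g)s^j,\qquad d\ge1,\quad h_d\ne0.\]
We may assume that $h_d$ is not nilpotent. In characteristic zero this is automatic, and in characteristic $p$ we replace $h$ by $h^{p^l}$ with $l$ large. For a finite set $I\subset k$ of cardinality $r\ge2$, put
\[f_I(g):=t^{(r-1)d}\prod_{a\in I}h\bigl(g\,u(-a/t)\bigr)\in\OO(G)[t^{\pm1}].\]
Let $G$ act by left translations. Let $B_I$ be the subalgebra generated by $t$, the $t^ex_{ij}$, and the $G$-submodule generated by $f_I$. Then $B_I[1/t]=\OO(G)[t^{\pm1}]$, so $(\Spec B_I)^{\#}$ is integral. Let $X_I$ be the equivariant normalization of $\Spec B_I$. Consider
\[\mathscr L_I:=\{x\in G(k(\!(t)\!))\mid f(x)\in k[\![t]\!]\text{ for all }f\in\OO(X_I)\}.\]
This is the set of sections of $X_I\to\A^1$ over $k[\![t]\!]$. It is stable under left multiplication by $G(k[\![t]\!])$.

By integrality, membership can be tested on $B_I$. Thus $x\in\mathscr L_I$ if and only if the entries of $x$ have poles of order at most $e$ and the function $g\mapsto f_I(gx)$ lies in $\OO(G)\otimes k[\![t]\!]$. For $b\in k$ we have
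\[f_I(g\,u(b/t))=t^{(r-1)d}\prod_{a\in I}h\bigl(g\,u((b-a)/t)\bigr).\]
If $b\in I$, one factor has no pole, so neither does the whole expression. If $b\notin I$, the coefficient of $t^{-d}$ is $h_d^r\prod_a(b-a)^d\ne0$. Therefore
\begin{equation}\label{eq:recover}
I=\{b\in k\mid u(b/t)\in\mathscr L_I\}.
\end{equation}
In particular $\mathscr L_I\ne\emptyset$, so the subring $\OO(X_I)^G$ of $k[t^{\pm1}]$ is $k[t]$. Hence $X_I$ is of the kind considered in the theorem.

\paragraph{Isomorphisms.} The points $u(a/t)$, $a\in I$, lie in distinct $G(k[\![t]\!])$-orbits. So the origin is the only point of $\A^1$ near which $X_I$ is not a trivial torsor. A $G$-isomorphism $X_I\cong X_J$ thus rescales $t$. The substitution $t\mapsto t/\lambda$ carries $B_I$ to $B_{\lambda I}$. Hence $X_{\lambda I}\cong X_J$ over $\A^1$ for some $\lambda\in k^*$. Over $\A^1\setminus\{0\}$, this isomorphism is right multiplication by some $g\in G(k[t^{\pm1}])$. So $\mathscr L_{\lambda I}\,g=\mathscr L_J$, and \eqref{eq:recover} gives
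\begin{equation}\label{eq:moved}
\lambda I=\{b\in k\mid u(b/t)\,g\in\mathscr L_J\}.
\end{equation}
Taking $b\in\lambda I$, we see that $g$ has poles of order at most $2e$. Then $g^{-1}$ has poles of order at most $2e(n-1)$. Let $g'\in G(k(\!(t)\!))$ be congruent to $g$ modulo $t^{2en}$, and let $x=u(b/t)$. The element
\[(xg')(xg)^{-1}=1+x(g'-g)g^{-1}x^{-1}\]
has no poles, so it lies in $G(k[\![t]\!])$. Thus \eqref{eq:moved} remains true with $g'$ in place of $g$. It depends on at most $C:=2e(n+1)n^2$ coefficients of the entries of $g$, and $C$ does not depend on $r$.

\paragraph{Counting parameters.} Suppose that the $X_I$ fall into countably many classes, represented by $X_{J_1},X_{J_2},\dots$. Let $k_0\subset k$ be a countable field that contains all the $J_i$ and over which $G\subset\mathrm{SL}_n$, $u$ and $h$ are defined. Choose $I$ to consist of $C+2$ elements that are algebraically independent over $k_0$. Then $X_I\cong X_J$ for some $J=J_i$. Take $\lambda$ and $g$ as above, and let $k_1$ be generated over $k_0$ by the $C$ relevant coefficients of $g$.

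Every $\sigma\in\Aut(k/k_1)$ preserves $\mathscr L_J$ and satisfies $\sigma(g)\equiv g$ modulo $t^{2en}$. By \eqref{eq:moved}, it preserves the finite set $\lambda I$. So the elements of $\lambda I$ are algebraic over $k_1$, and $k_0(\lambda I)$ has transcendence degree at most $C$ over $k_0$. But this field contains the ratios of the elements of $I$, so its transcendence degree is at least $C+1$. This contradiction proves Theorem \ref{thm:sharp}.\qed

\begin{thebibliography}{AIPSV12}

\bibitem[AH06]{AH06} \textsc{K. Altmann and J. Hausen}, \textit{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[AHR20]{AHR20} \textsc{J. Alper, J. Hall and D. Rydh}, \textit{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[AHS08]{AHS08} \textsc{K. Altmann, J. Hausen and H. S\"u\ss}, \textit{Gluing affine torus actions via divisorial fans}, Transform. Groups \textbf{13} (2008), 215--242.

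\bibitem[AIPSV12]{AIPSV12} \textsc{K. Altmann, N. Ilten, L. Petersen, H. S\"u\ss{} and R. Vollmert}, \textit{The geometry of $T$-varieties}, in Contributions to algebraic geometry, Eur. Math. Soc. (2012), 17--69.

\bibitem[AP12]{AP12} \textsc{K. Altmann and L. Petersen}, \textit{Cox rings of rational complexity-one $T$-varieties}, J. Pure Appl. Algebra \textbf{216} (2012), 1146--1159.

\bibitem[Bri17]{Bri17} \textsc{M. Brion}, \textit{Algebraic group actions on normal varieties}, Trans. Moscow Math. Soc. \textbf{78} (2017), 85--107.

\bibitem[Bri24a]{Bri24a} \textsc{M. Brion}, \textit{Actions of finite group schemes on curves}, Pure Appl. Math. Q. \textbf{20} (2024), 1065--1095.

\bibitem[Bri24b]{Bri24b} \textsc{M. Brion}, \textit{Equivariantly normal varieties for diagonalizable group actions}, arXiv:2405.12020.

\bibitem[Bri26]{Bri26} \textsc{M. Brion}, \textit{Equivariantly normal varieties}, preprint (2026), as cited in \cite{MNT26}.

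\bibitem[Gil22]{Gil22} \textsc{P.-A. Gillard}, \textit{Torus actions on affine varieties over characteristic zero fields}, arXiv:2208.01495.

\bibitem[Lan15]{Lan15} \textsc{K. Langlois}, \textit{Polyhedral divisors and torus actions of complexity one over arbitrary fields}, J. Pure Appl. Algebra \textbf{219} (2015), 2015--2045.

\bibitem[Lan20]{Lan20} \textsc{K. Langlois}, \textit{On the classification of normal $G$-varieties with spherical orbits}, Ann. Fac. Sci. Toulouse Math. \textbf{29} (2020), 271--334.

\bibitem[MN25a]{MN25a} \textsc{G. Mart\'inez-N\'u\~nez}, \textit{Polyhedral divisors and algebraic torus actions over arbitrary fields}, arXiv:2506.22734.

\bibitem[MN25b]{MN25b} \textsc{G. Mart\'inez-N\'u\~nez}, \textit{Divisorial fans and algebraic torus actions over arbitrary fields}, arXiv:2512.22432.

\bibitem[MNT26]{MNT26} \textsc{G. Mart\'inez-N\'u\~nez and R. Terpereau}, \textit{Classification of equivariantly normal curves via Altmann--Hausen--S\"u\ss{} theory}, arXiv:2607.06494.

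\bibitem[Par91]{Par91} \textsc{R. Pardini}, \textit{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Ryd13]{Ryd13} \textsc{D. Rydh}, \textit{Existence and properties of geometric quotients}, J. Algebraic Geom. \textbf{22} (2013), 629--669.

\bibitem[Ryd15]{Ryd15} \textsc{D. Rydh}, \textit{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

\bibitem[Sta]{Sta} \textsc{The Stacks Project Authors}, \textit{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Wed18]{Wed18} \textsc{T. Wedhorn}, \textit{Spherical spaces}, Ann. Inst. Fourier \textbf{68} (2018), 229--256.

\end{thebibliography}
\end{document}
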